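\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem \ref{T:main}}
\newtheorem*{maincorollary}{Corollary \ref{C:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

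\title{\textbf{A counterexample to hyperbolization for solenoidal $3$--manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a compact lamination has negatively curved leaves of dimension two, then it has a hyperbolic metric, by a theorem of Candel.
So does a negatively curved closed $3$--manifold, by the Geometrization Theorem.
We show that the corresponding statement for laminations of dimension three is false, even for minimal laminations with an invariant transverse measure.
Namely, we construct a minimal measured solenoidal $3$--manifold that has metrics of curvature arbitrarily close to $-1$, although no leaf has universal cover quasiisometric to $\HH^3$.
The construction works in every dimension $n \geq 3$.
\end{abstract}

\section{Introduction: hyperbolic metrics from negative curvature}

If $\calS$ is a compact metrizable space that is locally the product of an $n$--disk and a Cantor set, we follow Sullivan \cite{Sullivan} and call $\calS$ a \textit{solenoidal $n$--manifold}.
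Its path components are its \textit{leaves}.
Changes of coordinates and Riemannian metrics are always assumed to be smooth along the leaves, with derivatives of all orders continuous in the transverse direction.
We say that $\calS$ is \textit{minimal} if every leaf is dense, and \textit{measured} if it has a nonzero holonomy--invariant transverse measure.
A metric is \textit{hyperbolic} if every leaf has constant curvature $-1$.

Uniformization extends from closed surfaces to this setting.
Candel \cite{Candel} showed that a compact surface lamination whose leaves are conformally covered by the disk has a hyperbolic metric, and this applies whenever the leaves are negatively curved.
In dimension three, a negatively curved closed manifold is hyperbolic by the work of Thurston and Perelman \cite{Perelman}.
The geometrization of solenoidal $3$--manifolds has been studied by Verjovsky \cite{Verjovsky} in the topologically homogeneous case, where a theorem of Clark and Hurder \cite{ClarkHurder} exhibits the solenoid as an inverse limit of finite covers of a closed manifold; see also \cite{Kapovich}.
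We take up the general case.

Some hypothesis is needed to exclude a standard example.
If a matrix in $\mathrm{SL}_3(\ZZ)$ has two distinct real eigenvalues greater than one, the weak unstable leaves of its suspension are homogeneous $3$--manifolds of negative curvature \cite{Heintze}, and these are not quasiisometric to $\HH^3$ \cite{Pansu}.
This foliation has no invariant transverse measure, which is the analog for laminations of the finite volume of a closed manifold.
The hyperbolization problem is therefore the following.

\begin{question}\label{Q:hyperbolization}
Does every negatively curved, minimal, measured solenoidal $3$--manifold have a hyperbolic metric?
\end{question}

Any two metrics on $\calS$ are bilipschitz, and so a positive answer would make the universal cover of each leaf quasiisometric to $\HH^3$.
This weaker conclusion is the analog of Cannon's Conjecture, a proof of which, for groups, appears in the recent preprint \cite{Cannon}.
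Our main theorem shows that it fails too, however closely the curvature is pinched.

\begin{maintheorem}
For every $n \geq 3$, there is a minimal measured solenoidal $n$--manifold $\calS$ with the following properties.
\begin{enumerate}
\item For every $\epsilon > 0$, there is a metric on $\calS$ whose sectional curvatures lie in $[-1-\epsilon, -1+\epsilon]$.
\item No leaf of $\calS$ has a universal cover that embeds quasiisometrically in $\HH^n$.
\end{enumerate}
\end{maintheorem}

In particular, the answer to Question \ref{Q:hyperbolization} is no.

\begin{maincorollary}
The space $\calS$ is not homeomorphic to any solenoidal manifold with a hyperbolic metric.
\end{maincorollary}

\begin{remarks}
1. For $n \geq 4$ and $\epsilon > 0$, Gromov and Thurston \cite{GromovThurston} construct closed $n$--manifolds with curvature within $\epsilon$ of $-1$ and no hyperbolic metric.
Their manifolds depend on $\epsilon$, and there are none in dimension three.
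In Theorem \ref{T:main}, one space serves for every $\epsilon$.\\
2. Hamenst\"adt and J\"ackel \cite{HamenstadtJackel} deform Margulis tubes to produce nearly hyperbolic metrics on closed $3$--manifolds that are far from the hyperbolic metric.
The leaves of a compact lamination have bounded geometry, so we must create distortion without thin parts.\\
3. Conclusion 2 concerns every leaf, and so it survives the removal of a set of measure zero.
We make no assertion about metrics that are only transversely measurable and are not quasiisometric to the given ones.
\end{remarks}

In Section \ref{S:twisting} we cut $\HH^n$ along spheres and reglue it, producing nearly hyperbolic balls that are badly distorted.
Regluing along a large sphere with control of the curvature is a device of Farrell and Jones \cite{FarrellJones}, and the distortion is detected by an argument of Pansu \cite{Pansu}.
In Section \ref{S:space} we describe a compact lamination whose points are pointed manifolds, in the manner of Ghys \cite{Ghys} and of \cite{ABC,AbertBiringer}.
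The main work is in Section \ref{S:packings}, where we arrange the distorted balls so as to obtain minimality and an invariant measure at the same time.
The arrangement is modeled on that of a Toeplitz sequence \cite{JacobsKeane}.
Theorem \ref{T:main} is proven in Section \ref{S:solenoid}.

\section{Twisting along spheres}\label{S:twisting}

Fix $n \geq 3$ and let $h$ be the round metric on $S^{n-1}$.
Choose a smooth vector field on $S^{n-1}$ that is equal to $x_1 \partial_1 - x_2 \partial_2$ in some chart $(-2,2)^{n-1}$, and let $\psi_s$ be its flow.
Choose a smooth function $\beta \colon \RR \to [0,1]$ that is $0$ on $(-\infty, 1/3]$ and $1$ on $[2/3, \infty)$.

An orthonormal frame at a point of $\HH^n$ determines polar coordinates $(t,u)$, in which the metric is $dt^2 + \sinh^2 (t)\, h$.
A \textit{wall} is a shell $\{ r \leq t \leq r+1 \}$ with $r \geq 1$, together with such a frame and a number $s$ in $[0,1]$.
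We call $r$ the \textit{radius} and $s$ the \textit{twist}.
To perform \textit{surgery} on a wall, we give the shell the metric
\begin{equation}\label{E:wall}
	dt^2 + \sinh^2 (t) \, \psi_{s\beta(t-r)}^* h,
\end{equation}
cut along the sphere $t = r+1$, and glue the point $(r+1,u)$ on the inside to the point $(r+1, \psi_s(u))$ on the outside.
The result is a smooth Riemannian manifold, since $(t,u) \mapsto (t,\psi_s(u))$ carries \eqref{E:wall} to the hyperbolic metric when $t \geq r + 2/3$.
Surgery on a wall of twist zero changes nothing.

\begin{lemma}\label{L:curvature}
There are constants $0 < s_0 \leq 1$ and $C_1, C_2, \ldots$ with the following property.
If $k \geq 1$ and a wall of any radius has twist at most $s_0/k$, then the sectional curvatures of \eqref{E:wall} are within $1/(2k)$ of $-1$, and $|\nabla^m \Rm| \leq C_m$ for all $m \geq 1$.
\end{lemma}
\begin{proof}
The metric \eqref{E:wall} differs from the hyperbolic metric by $\sinh^2(t)\, b_t$, where $b_t = \psi_{s\beta(t-r)}^* h - h$.
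The derivatives of $b_t$ up to any fixed order, in $t$ and along the sphere, are $O(s)$.
Cover the sphere by finitely many local $h$--orthonormal frames $\{e_i\}$.
In the hyperbolic orthonormal frame $\{\partial_t, \, e_i/\sinh t\}$, the tensor $\sinh^2(t)\, b_t$ has components $b_t(e_i,e_j)$.
The connection coefficients of this frame are bounded, along with their derivatives, because the same is true of $\coth t$ and $1/\sinh t$ for $t \geq 1$.
So, for each $m$, the difference of the two metrics has hyperbolic $C^m$--norm $O(s)$, uniformly in $r$.
The lemma follows.
\end{proof}

From now on, all twists are at most $s_0$.
Let $\calW$ be a family of walls of bounded radii, any two of which are at distance at least one, and let $X(\calW)$ be the result of surgery on all of them.
Every wall is outermost or is enclosed by an outermost wall, and each outermost wall encloses finitely many others.
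Since $\psi_s$ is isotopic to the identity, surgery replaces a small neighborhood of each outermost ball by another Riemannian ball with the same collar.
So $X(\calW)$ is complete and diffeomorphic to $\RR^n$.
Its curvature lies in $[-3/2,-1/2]$, and so its metric balls are convex.

By a \textit{$K$--embedding} we mean a map $f$ of metric spaces such that
\[
	d(x,y)/K - K \leq d(f(x),f(y)) \leq K d(x,y) + K .
\]

\begin{proposition}\label{P:distortion}
Let $0 < s \leq s_0$ and let $T, K \geq 1$.
Let $\calW_p$ consist of $p$ walls with a common frame, with twist $s$, and with radii $T+1, \, 2(T+1), \ldots, \, p(T+1)$.
There is a $p$ such that some ball in $X(\calW_p)$ has no $K$--embedding into $\HH^n$.
\end{proposition}

For $0 < \kappa < 1$, let $a_1 = 1+\kappa$, let $a_2 = 1-\kappa$, and let $a_i = 1$ for $3 \leq i \leq n-1$.
Let $H_\kappa$ be $\RR^n$ with the metric
\[
	dt^2 + \sum_{i=1}^{n-1} e^{2a_i t} \, dx_i^2 .
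\]
This is a homogeneous manifold of negative curvature \cite{Heintze}.
The following is a consequence of Pansu's computation of the conformal dimension of its boundary.
We recall the length--area argument.

\begin{lemma}[Pansu \cite{Pansu}]\label{L:Pansu}
There is no quasiisometric embedding of $H_\kappa$ into $\HH^n$.
\end{lemma}
\begin{proof}
The rays $t \mapsto (t,x)$ identify the cube $[0,1]^{n-1}$ with a subset of $\partial H_\kappa$.
On this cube, a visual metric is comparable to a power of $\max_i |x_i - y_i|^{1/a_i}$.
A quasiisometric embedding of geodesic hyperbolic spaces induces a quasisymmetric embedding of their boundaries (see Chapter 5 of \cite{BuyaloSchroeder}).
So it suffices to show that there is no quasisymmetric embedding $f$ of the cube into the round sphere $S^{n-1}$.

Given $f$ and a large number $t$, divide the cube into congruent boxes whose $i$th sides have length $1/\lceil e^{a_i t} \rceil$.
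Let $d_B$ be the diameter of the image of the box $B$.
The visual distance from the center of $B$ to the center of any other box is at least a definite multiple of the visual diameter of $B$.
By quasisymmetry, there is a $c > 0$, independent of $t$, such that the balls of radii $c\, d_B$ about the images of the centers are disjoint.
So $\sum_B d_B^{\,n-1}$ is bounded independently of $t$.

Let $\delta > 0$ be the distance between the images of the faces $x_2 = 0$ and $x_2 = 1$.
A row of boxes joining these faces has $m = \lceil e^{(1-\kappa)t} \rceil$ members, and the sum of the $d_B$ over the row is at least $\delta$.
By H\"older's inequality, the sum of the $d_B^{\,n-1}$ over the row is at least $\delta^{n-1} m^{2-n}$.
There are at least $e^{(n-1)t}/m$ rows, and so
\[
	\sum_B d_B^{\,n-1} \geq \big( \delta e^t / m \big)^{n-1} \geq \big( \delta e^{\kappa t}/2 \big)^{n-1} .
\]
This is unbounded, a contradiction.
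\end{proof}

\begin{proof}[Proof of Proposition \ref{P:distortion}]
The manifold $X(\calW_p)$ has polar coordinates in which its metric is
\[
	dt^2 + \sinh^2(t) \, \psi_{\sigma(t)}^* h,
	\qquad \mbox{where} \qquad
	\sigma(t) = s \sum_{i=1}^p \beta\big(t - i(T+1)\big).
\]
Let $\kappa = s/(T+1)$.
For $0 \leq t \leq p(T+1)$, we have $|\sigma(t) - \kappa t| \leq 2$.
Using our chart on the sphere, let $\Omega_p$ be the set of $(t,x)$ with
\[
	1 < t < p(T+1), \qquad |x_1| \, e^{\kappa t + 2} < 1, \qquad |x_i| < 1 \ \mbox{ for } i \geq 2.
\]
If $(t,x)$ lies in $\Omega_p$, the orbit of $x$ stays in $(-1,1)^{n-1}$ up to time $\sigma(t)$, and
\[
	\psi_{\sigma(t)}(x) = \big(e^{\sigma(t)} x_1, \, e^{-\sigma(t)} x_2, \, x_3, \ldots, x_{n-1}\big).
\]
Since $h$ is comparable to the Euclidean metric on $[-1,1]^{n-1}$, the lengths of tangent vectors to $\Omega_p$ in $X(\calW_p)$ and in $H_\kappa$ agree up to a factor $\Lambda$ that does not depend on $p$.

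On the ball of radius $2R$ about $(t_0,0)$ in $H_\kappa$, we have $|t - t_0| \leq 2R$ and $|x_i| \leq 2R\, e^{-a_i(t_0 - 2R)}$.
Given $R$, this ball therefore lies in $\Omega_p$ if we take first $t_0$ and then $p$ large enough.
A path that joins two points of the concentric $R$--ball and leaves the $2R$--ball has length at least $2R/\Lambda$ in $X(\calW_p)$.
So the $R$--ball is $\Lambda$--bilipschitz embedded in $X(\calW_p)$.

If the proposition were false, then, by homogeneity, every ball about a fixed point of $H_\kappa$ would have a $\Lambda K$--embedding into $\HH^n$.
Normalize these embeddings at the center and take a pointwise limit of a subsequence on a net in $H_\kappa$.
The limit contradicts Lemma \ref{L:Pansu}.
\end{proof}

\section{The space of marked manifolds}\label{S:space}

Fix an integer $N$ such that, in a complete simply connected $n$--manifold with curvature in $[-3/2,-1/2]$, a $2$--separated subset of a ball of radius $50$ has fewer than $N$ points.
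Let $A$ be a compact metric space.

A \textit{marked manifold} is a complete simply connected Riemannian $n$--manifold $X$ with curvature in $[-3/2,-1/2]$ and $|\nabla^m \Rm| \leq C_m$ for all $m \geq 1$, together with a set of points called \textit{markers}.
Each marker carries an orthonormal frame, a \textit{color} in $\{1, \ldots, N\}$, and a \textit{label} in $A$.
We require that
\begin{enumerate}
\item distinct markers are at distance at least $2$,
\item every point is within $7$ of a marker, and
\item distinct markers of the same color are at distance at least $50$.
\end{enumerate}

Let $\calX(A)$ be the set of isomorphism classes of pointed marked manifolds $(X,x)$.
A frame at $x$ identifies $X$ with $\RR^n$ by the exponential map.
We topologize the resulting data on $\RR^n$ by smooth convergence of the metrics on compact sets, together with convergence of the markers and their frames, colors, and labels.
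Bounds on the curvature and its derivatives bound all derivatives of the metric in normal coordinates on compact sets (see \cite{Hamilton}), and our conditions are closed.
So the space of such data is compact and metrizable, as is its quotient $\calX(A)$ by $\mathrm{O}(n)$.

\subsection{Charts and measures}

Let $\calT_c \subset \calX(A)$ be the compact set where the basepoint is a marker of color $c$, and let $\calT = \bigcup_c \calT_c$.
Let $D$ be the open ball of radius $10$ in $\RR^n$.
Using the frame at the marker $q$ to identify $\RR^n$ with $T_qX$, define
\[
	D \times \calT_c \to \calX(A), \qquad \big(v, (X,q)\big) \mapsto (X, \exp_q v).
\]
The image is the open set where some marker of color $c$ is at distance less than $10$ from the basepoint.
That marker is unique and varies continuously, and so the map is a homeomorphism onto its image.
These charts cover $\calX(A)$.

A change of coordinates has the form $(v,z) \mapsto (\exp_{q'}^{-1} \exp_q v, \, \tau(z))$.
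Here $\tau = \tau_{cc'}$ is the homeomorphism between open subsets of $\calT_c$ and $\calT_{c'}$ that moves the basepoint from $q$ to the unique marker $q'$ of color $c'$ at distance less than $20$.
So $\calX(A)$ is a compact lamination, and it has a tautological metric $g$.
The leaf through $(X,x)$ is obtained by moving $x$ in $X$.
An automorphism of $X$ that moves some point less than $10$ fixes a marker and its frame, and is therefore trivial.
So $X$ is the universal cover of this leaf.

A subset of $\calX(A)$ is \textit{saturated} if it is a union of leaves.
An invariant transverse measure is a finite Borel measure on $\calT$ that is preserved by the maps $\tau_{cc'}$.
Invariance may be tested on continuous functions with compact support in the range of $\tau_{cc'}$, and so it passes to weak limits.

\subsection{Making the transversal a Cantor set}

The next lemma is the usual construction of an almost one--to--one symbolic extension.

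\begin{lemma}\label{L:Cantor}
Let $\calL \subset \calX(A)$ be closed, saturated, minimal, and measured, and suppose that $\calL \cap \calT$ is infinite.
There is a closed saturated set $\calS \subset \calX(A \times \{0,1\}^\NN)$ that is a minimal measured solenoidal manifold, and that maps onto $\calL$ when the extra labels are forgotten.
\end{lemma}
\begin{proof}
Let $\mu$ be the measure on $Z = \calL \cap \calT$.
Choose a basis $U_1, U_2, \ldots$ for the topology of $Z$ with $\mu(\partial U_i) = 0$, and let $\lambda \colon Z \to \{0,1\}^\NN$ be the sequence of indicator functions of the $U_i$.
Let $\calL_0$ be the union of the leaves that miss every $\partial U_i$.
Since $\mu$ is invariant, $\calL_0 \cap Z$ has full measure.
For $(X,x)$ in $\calL_0$, let $\iota(X,x)$ be obtained by giving each marker $q$ the extra label $\lambda(X,q)$.
The map $\iota$ is continuous on $\calL_0$.
Let $\calS$ be the closure of its image.
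This is closed and saturated, it maps onto $\calL$ by minimality, and it carries the invariant measure $\iota_* \mu$.

By the continuity of $\iota$, the only point of $\calS$ over a point $y$ of $\calL_0$ is $\iota(y)$.
A nonempty closed saturated subset of $\calS$ maps onto $\calL$.
It therefore contains $\iota(\calL_0)$, and so equals $\calS$.
So $\calS$ is minimal.

Let $Z'$ be the part of $\calS$ over $Z$.
Suppose that a point of $Z'$ lies over $z$ and has extra label $\omega$ at its basepoint.
Then $\omega_i = 1$ if $z \in U_i$, and $\omega_i = 0$ if $z \notin \overline{U}_i$.
So $\omega$ determines $z$.
Since $\omega$ is constant on a connected subset of $Z'$, such a subset lies in the fiber over a single $z$.
This fiber embeds in a product of copies of $\{0,1\}^\NN$, one for each marker.
So $Z'$ is totally disconnected.

If $Z'$ had an isolated point, every leaf would pass through it, by minimality.
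Every point of $Z'$ would then be isolated, and so $Z'$ and $Z$ would be finite.
We conclude that $Z'$ is a Cantor set.
\end{proof}

\section{Packings}\label{S:packings}

\subsection{Outline}

If we insert the balls of Proposition \ref{P:distortion} into larger and larger closed hyperbolic manifolds and take a limit, we obtain an invariant measure, but it may well live on leaves isometric to $\HH^n$.
If we instead require each distorted ball to occur with bounded gaps, then every leaf of the limit is distorted, but the limit need not be minimal.
We cannot simply pass to a minimal subset, since that may have no invariant measure.

We therefore construct Riemannian balls $Q_1, Q_2, \ldots$, called \textit{blocks}, together with a class of manifolds for each $k$ in which $Q_1, \ldots, Q_{k-1}$ occur with bounded gaps.
These classes decrease with $k$, apart from small changes of label (Lemma \ref{L:unfold}), and each contains universal covers of closed manifolds.
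The block $Q_k$ contains a distorted ball, and it also contains an approximation to every ball of radius $k$ that occurs in the $k$th class (Proposition \ref{P:blocks}).
The second property is what makes the limit minimal.

\subsection{Blocks}

Each block $Q_j$ is a closed round ball in $\HH^n$, of radius $\rho_j$, containing finitely many walls and markers.
Each marker has a \textit{rank} in $\{2, 3, \ldots, \infty\}$.
We use the reciprocal of the rank as the label, so that from now on
\[
	A = \{0\} \cup \{1/2, 1/3, \ldots\} \qquad \mbox{and} \qquad \calX = \calX(A).
\]
The block $Q_1$ is a ball of radius $\rho_1 = 1$ with no walls and with a framed marker of rank $\infty$ at its center.
Let $T_1 = 1$.

Suppose that $k \geq 2$ and that $Q_1, \ldots, Q_{k-1}$ have been chosen.
Let
\[
	T_k = 100\,(\rho_{k-1} + T_{k-1}).
\]
A \textit{$k$--packing} $P$ consists of the following data in $\HH^n$.
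\begin{itemize}
\item[(a)] A family of walls, possibly empty, called \textit{top walls}.
Their radii are bounded and are at least $T_k$, their twists are at most $s_0/k$, and any two are at distance at least $T_k$.
\item[(b)] For $j = k-1, \ldots, 1$ in turn, a family of copies of $Q_j$.
Each copy is at distance at least $T_j$ from the top walls, from the copies of $Q_i$ with $i > j$, and from the other copies of $Q_j$.
The family is \textit{maximal}, meaning that no further copy of $Q_j$ can be added subject to these conditions.
\item[(c)] A color for the center of each copy of $Q_1$ in (b).
We call these centers \textit{loose markers}.
\end{itemize}
Let $X(P)$ be the result of surgery on all of the walls, including those inside the blocks.
The markers in $Q_2, Q_3, \ldots$ come with colors, and we require of (c) that distinct markers of the same color be at distance at least $50$ in $X(P)$.

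The block $Q_k$ will always have the following form.
Take a $k$--packing with a top wall of twist zero, and let $Q_k$ be the ball bounded by the outer sphere of that wall, together with everything in it.
We call this wall the \textit{rim}.
No other top wall, and no block of (b) other than a copy of $Q_1$, comes closer than $T_2 = 200$ to the rim.
So, by maximality, the rim encloses a loose marker within distance $10$ of it.
We choose one such marker and change its rank from $\infty$ to $k$.
The packing that defines $Q_k$ is specified in Section \ref{S:choice}.
The lemmas before that hold for any choice.

We also write $Q_j$ for the Riemannian ball obtained from the block by surgery.
It has convex boundary.
Fix a diffeomorphism from it to the original round ball that is the identity on the rim.
These diffeomorphisms provide constants $K_j$, depending only on $Q_1, \ldots, Q_j$ and with $K_1 = 1$, such that the following holds.
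\begin{equation}\label{E:bilipschitz}
\parbox{0.85\textwidth}{If $P$ is a $k$--packing with top walls $\calW$, there is a $K_{k-1}$--bilipschitz map $X(P) \to X(\calW)$ that is the identity outside the blocks.}
\end{equation}

Any family as in (a) extends to a $k$--packing.
The families in (b) may be chosen one after another.
Each copy of $Q_j$ in (b) with $j \geq 2$ is then surrounded by a hyperbolic collar of width $200$ that meets no other such copy, so the colors in different blocks do not conflict.
By the choice of $N$, the loose markers may be colored one at a time.
For the same reason, any coloring of some of the loose markers that creates no conflict extends to all of them.

\begin{lemma}\label{L:unfold}
Let $k \geq 2$ and let $P$ be a $(k+1)$--packing.
Replace each copy of $Q_k$ by the top walls and blocks of which it is made, and reset the rank $k$ to $\infty$.
The result is a $k$--packing, with the same manifold and the same framed colored markers.
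\end{lemma}
\begin{proof}
The new top walls satisfy (a), since the copies of $Q_k$ are at distance at least $T_k$ from each other and from the old top walls.
The distance conditions in (b) hold for two objects in the same copy of $Q_k$, and for two objects outside all copies.
They hold for other pairs because a path between the two must meet a rim.

Suppose that a copy of $Q_j$ could be added, for some $j < k$.
It is at distance at least $T_j$ from every rim.
If it lies outside all copies of $Q_k$, it could have been added to $P$.
If it lies inside one, it could have been added to the packing that defines $Q_k$.
Both contradict maximality.
\end{proof}

We call this operation \textit{unfolding}.
By repeating it, we may regard a $k$--packing as an $m$--packing whenever $2 \leq m \leq k$.
This changes the labels by at most $1/m$, and it changes nothing in the copies of $Q_j$ with $j < m$.
When we speak of the copies of $Q_j$ in $X(P)$, we include those that lie inside larger blocks.

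\subsection{Bounded gaps}

\begin{lemma}\label{L:gaps}
Let $j \geq 1$ and let $L_j = K_j(2 + 2\rho_j + 2T_j)$.
If $P$ is a $k$--packing with $k > j$, then every point of $X(P)$ is within $L_j$ of a copy of $Q_j$.
\end{lemma}
\begin{proof}
After unfolding, we may assume that $k = j+1$.
Let $\calW$ be the family of top walls and let $a = \rho_j + T_j$, so that $T_k = 100a$.
By \eqref{E:bilipschitz}, it suffices to show that each point of $X(\calW)$ is within $2 + 2a$ of a ball occupied by a copy of $Q_j$.

Such a point is within $2$ of a point $y$ outside the walls, which we regard as a point of $\HH^n$.
If no top wall is within $a$ of $y$, let $z = y$.
Otherwise, let $z$ be obtained by moving a distance $a$ radially away from that wall.
This is possible on either side of the wall, as its radius is at least $100a$.
Since the other top walls are at least $100a$ away from this one, the segment from $y$ to $z$ meets no top wall, and $z$ is at distance at least $a$ from all of them.

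The ball of radius $\rho_j$ about $z$ is at distance at least $T_j$ from the top walls.
By maximality, some copy of $Q_j$ is at distance less than $T_j$ from this ball, and so at distance less than $a$ from $z$.
A shortest segment from $z$ to that copy misses the top walls.
\end{proof}

Since $L_1 = 6$, every point of $X(P)$ is within $7$ of a marker.
The markers are the centers of disjoint unit balls.
Together with Lemma \ref{L:curvature}, this shows that $X(P)$ is a marked manifold.
We let
\[
	\calY_k = \big\{ (X(P), x) \mid P \mbox{ is a $k$--packing and } x \in X(P) \big\} \subset \calX .
\]

\subsection{Merging packings}

\begin{lemma}\label{L:merge}
Let $P_1, \ldots, P_m$ be $k$--packings and let $B_i$ be a closed metric ball in $X(P_i)$.
There is a $k$--packing $P$ with a top wall of twist zero that encloses, for each $i$, a metric ball of $X(P)$ isomorphic to $B_i$ with all of its marking.
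These balls are at distance greater than $10$ from that wall.
\end{lemma}
\begin{proof}
Let $B_i^+$ be the closed $100$--neighborhood of $B_i$.
It comes from a bounded subset of $\HH^n$.
Choose a point $o_i$ and a number $R$, the same for all $i$, such that this subset lies in the interior of $D_i(R)$, where $D_i(r)$ is the closed hyperbolic ball of radius $r$ about $o_i$.
Let $R_j = R + jT_k$.

Say that a top wall has \textit{level} $k$, and that a copy of $Q_j$ in (b) has \textit{level} $j$.
We construct $P$ one level at a time, from the top, so that
\begin{itemize}
\item[$(*_j)$] for each $i$, the objects of level at least $j$ that meet $D_i(R_j)$ are the same in $P$ as in $P_i$.
\end{itemize}

Only finitely many top walls of $P_i$ meet $D_i(R_k)$.
Enclose them, together with $D_i(R_k)$, in a round ball.
Move each $P_i$, along with $o_i$, by an isometry so that these $m$ round balls are more than $T_k$ apart.
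Let the top walls of $P$ be the walls just selected, together with a wall of twist zero that surrounds all $m$ round balls at a distance greater than $T_k$.
Then (a) and $(*_k)$ hold.

Suppose that $j < k$ and that $(*_{j+1})$ holds.
Note that $2\rho_j + T_j < T_k/2$.
For each $i$, keep the objects of level $j$ in $P_i$ that meet $D_i(R_j + T_k/2)$.
Their $T_j$--neighborhoods lie in $D_i(R_{j+1})$.
By $(*_{j+1})$, they satisfy the distance conditions in (b).
Extend them to a maximal family.

Suppose that one of the copies of $Q_j$ added in this extension meets $D_i(R_j)$.
An object of $P_i$ of level at least $j$ at distance less than $T_j$ from this copy would meet $D_i(R_j + T_k/2)$, and would therefore already belong to $P$.
So there is no such object, and the copy could have been added to $P_i$.
This contradicts maximality, and establishes $(*_j)$.

By $(*_1)$, the packings $P$ and $P_i$ have the same walls and markers in $D_i(R)$.
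So $X(P)$ contains disjoint metric balls isometric to the $B_i^+$.
Give the loose markers in each $B_i$ their colors from $P_i$.
This creates no conflict, since a marker within $50$ of $B_i$ lies in $B_i^+$, where the blocks are those of $P_i$.
Now color the remaining loose markers.
\end{proof}

\subsection{Choosing the blocks}\label{S:choice}

Fix a distance function $d$ on $\calX$.
Let $\delta_k$ be the supremum of the distances between two points of $\calX$ whose balls of radius $k$ about the basepoints become isomorphic after the labels are changed by at most $1/k$.
Two sequences related in this way for $k \to \infty$ have the same subsequential limits, term by term.
Since $\calX$ is compact, $\delta_k \to 0$.

\begin{proposition}\label{P:blocks}
The blocks may be chosen so that the following hold for every $k \geq 2$.
\begin{enumerate}
\item The block $Q_k$ contains a metric ball that has no $k$--embedding into $\HH^n$.
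\item If a marked manifold contains a copy of $Q_k$, then its leaf in $\calX$ comes within $2\delta_k + 1/k$ of every point of $\bigcup_{m \geq k} \calY_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $Q_1, \ldots, Q_{k-1}$ have been chosen, so that $k$--packings and $\calY_k$ are defined.

Apply Proposition \ref{P:distortion} with $s = s_0/k$, $T = T_k$, and $K = kK_{k-1}$.
The resulting walls satisfy (a), and we extend them to a $k$--packing $P_0$.
By \eqref{E:bilipschitz}, some ball $B_0$ in $X(P_0)$ has no $k$--embedding into $\HH^n$.

Since $\calX$ is compact, there are points $y_i = (X(P_i),x_i)$ of $\calY_k$, for $1 \leq i \leq \ell$, such that every point of $\calY_k$ is within $1/k$ of one of them.
Let $B_i$ be the ball of radius $k$ about $x_i$.
Apply Lemma \ref{L:merge} to $B_0, \ldots, B_\ell$, and use the resulting wall as the rim of $Q_k$.
The marker of rank $k$ lies in none of the $B_i$.

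The first statement is now immediate.
For the second, Lemma \ref{L:unfold} shows that, however the later blocks are chosen, each point of $\calY_m$ with $m \geq k$ is within $\delta_k$ of a point of $\calY_k$.
It is therefore within $\delta_k + 1/k$ of some $y_i$.
A marked manifold that contains $Q_k$ contains $B_i$, and placing the basepoint at the center of $B_i$ gives a point within $\delta_k$ of $y_i$.
\end{proof}

\section{The solenoid}\label{S:solenoid}

We fix blocks as in Proposition \ref{P:blocks}.

\begin{lemma}\label{L:closed}
For each $k \geq 2$, the set $\calY_k$ contains a compact leaf $\calM_k$, and there is an invariant probability measure $\mu_k$ on $\calM_k \cap \calT$.
\end{lemma}
\begin{proof}
Closed hyperbolic $n$--manifolds exist \cite{Borel} and have residually finite fundamental groups.
So there is one, $\HH^n/\Gamma$, such that every nontrivial element of $\Gamma$ moves every point by more than $T_k + 50K_{k-1}$.
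Take no top walls, and choose the families in (b) to be maximal among $\Gamma$--invariant families.
If one more copy of $Q_j$ could be added, then so could its entire orbit, and so these families are maximal.

The group $\Gamma$ acts on the resulting manifold, and the map in \eqref{E:bilipschitz} is equivariant.
So distinct markers in one orbit are more than $50$ apart, and we may color the loose markers one orbit at a time.
This produces a $\Gamma$--invariant $k$--packing $P$.
Its leaf $\calM_k$ is covered by the closed manifold $X(P)/\Gamma$.

Let $\mu_k$ be the image in $\calT$ of the normalized counting measure on the markers of $X(P)/\Gamma$.
Each $\tau_{cc'}$ is induced by an equivariant bijection between two sets of markers of $X(P)$, and so $\mu_k$ is invariant.
\end{proof}

Let
\[
	\calL = \bigcap_{m \geq 2} \ \overline{\bigcup_{k \geq m} \calM_k} \ \subset \ \calX .
\]
This set is nonempty, closed, and saturated.
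A weak limit of the $\mu_k$ is an invariant probability measure on $\calL \cap \calT$.

\begin{lemma}\label{L:limit}
Let $(X,x)$ be a point of $\calL$ and let $j, m \geq 2$.
\begin{enumerate}
\item The manifold $X$ has a marker of rank $j$.
\item Each marker of rank $j$ belongs to a copy of $Q_j$, which is determined by the marker and varies continuously with it.
These copies are disjoint, and their rims are disjoint from the copies of $Q_i$ with $2 \leq i < j$.
\item Outside the copies of $Q_i$ with $2 \leq i < m$, the curvature of $X$ is within $1/(2m)$ of $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider $X(P)$, where $P$ is a $k$--packing and $k > \max\{j,m\}$.
By Lemma \ref{L:gaps}, a marker of rank $j$ lies within $L_j + \mathrm{diam}(Q_j)$ of every point.
The second statement holds by construction, and the sets said to be disjoint are at distance at least one.
The third follows from Lemma \ref{L:curvature}, after unfolding $P$ to an $m$--packing.

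Now $(X,x)$ is a limit of such manifolds.
The label $1/j$ is isolated in $A$, so the markers of rank $j$ in $X$ are exactly the limits of markers of rank $j$.
Since $Q_j$ is convex, each copy of it is the image of a fixed subset of $\RR^n$ under the exponential map at its framed marker of rank $j$.
The copies therefore converge with their markers, and all three statements pass to the limit.
\end{proof}

\begin{theorem}\label{T:main}
For every $n \geq 3$, there is a minimal measured solenoidal $n$--manifold $\calS$ with the following properties.
\begin{enumerate}
\item For every $\epsilon > 0$, there is a metric on $\calS$ whose sectional curvatures lie in $[-1-\epsilon, -1+\epsilon]$.
\item No leaf of $\calS$ has a universal cover that embeds quasiisometrically in $\HH^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(X,x)$ be a point of $\calL$.
By Lemma \ref{L:limit}, the manifold $X$ contains a copy of $Q_k$ for every $k \geq 2$.
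Since metric balls in $X$ are convex, the first part of Proposition \ref{P:blocks} shows that $X$ has no $k$--embedding into $\HH^n$ for any $k$.
By the second part, the leaf of $(X,x)$ is at distance at most $2\delta_k + 1/k$ from every point of $\calL$, for every $k$.
So this leaf is dense, and $\calL$ is minimal.

\begin{claim}
For each $m \geq 2$, there is a metric $g_m$ on $\calL$ with curvature within $1/(2m)$ of $-1$.
\end{claim}
\begin{proof}[Proof of claim]
Let $h_j$ be the metric of curvature $-1$ on $Q_j$ given by our diffeomorphism to the round ball.
It agrees with the metric of $Q_j$ on the rim.
Let $g_2$ be the tautological metric $g$, and obtain $g_{j+1}$ from $g_j$ by replacing it with $h_j$ on every copy of $Q_j$.

By Lemma \ref{L:limit}, the earlier replacements do not touch the rims of these copies, and so $g_j = g = h_j$ there.
So $g_{j+1}$ is smooth on each leaf.
It is transversely continuous with all of its derivatives, since the markers of rank $j$ form an open and closed subset of $\calL \cap \calT$ and the copies of $Q_j$ vary continuously with them.

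If a point lies in a copy of $Q_j$ with $2 \leq j < m$, take the largest such $j$.
Then $g_m = h_j$ on that copy, and the curvature at the point is $-1$.
At all other points $g_m = g$, and the third part of Lemma \ref{L:limit} applies.
\end{proof}

The set $\calL \cap \calT$ is infinite, since markers of every finite rank occur.
Let $\calS$ be the solenoidal manifold given by Lemma \ref{L:Cantor}.
The metrics $g_m$ pull back to $\calS$, and the universal cover of each leaf of $\calS$ is isometric, in the tautological metric, to that of a leaf of $\calL$.
\end{proof}

\begin{corollary}\label{C:main}
The space $\calS$ is not homeomorphic to any solenoidal manifold with a hyperbolic metric.
\end{corollary}
\begin{proof}
Let $f \colon \calS \to \calS'$ be a homeomorphism of solenoidal manifolds.
By uniform continuity, there is an $r > 0$ such that $f$ carries every leafwise ball of radius $r$ into one of finitely many relatively compact charts of $\calS'$.
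The image of the ball is connected, and so it lies in a single plaque, and these plaques have bounded diameter.
The same holds for $f^{-1}$.
So $f$ restricts to a homeomorphism of each leaf onto a leaf, and its lift to the universal covers is coarsely Lipschitz with coarsely Lipschitz inverse.
This lift is a quasiisometry.
If $\calS'$ were hyperbolic, this would contradict Theorem \ref{T:main}.
\end{proof}

\end{document}
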